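\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newcommand{\C}{{\bf C}}
\newcommand{\R}{{\bf R}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cM}{{\cal M}}
\newcommand{\fm}{\mathfrak m}
\newenvironment{pf}{\noindent{\it Proof:} }{\hfill$\square$\vskip .25cm}

\begin{document}
\title{Special K\"ahler moduli of complex Lagrangians\\ in non-K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Hitchin proved in \cite[Theorem 3]{H} that the deformations of a compact complex Lagrangian submanifold $Y$ of a complex symplectic manifold $X$ form a special K\"ahler manifold $M$, in the sense of Freed \cite{F}, provided that $X$ is K\"ahler. This hypothesis enters twice. It gives the Hodge theory behind Voisin's theorem \cite{V} that $M$ is smooth, and it gives a skew form on $H^1(Y,\R)$ which polarizes all the deformations at once. Bandiera and Manetti \cite{BM} have since shown that smoothness needs a hypothesis on $Y$ only. The second use is harder to avoid, because a K\"ahler class on $Y$ need not remain of type $(1,1)$ when $Y$ moves.

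Here we ask for which $Y$ the theorem holds with {\it no assumption on $X$}. Let $Y$ be K\"ahler of non-negative Kodaira dimension, and let $\delta$ be the rank of the restriction of holomorphic 1-forms to a general fibre of its Iitaka fibration. We show that $M$ always has a canonical foliation of codimension $\delta$ with special K\"ahler leaves (Theorem 1). When $\delta=0$, for instance when $Y$ is of general type, Hitchin's conclusion therefore holds in every ambient manifold. It also holds for every $Y$ when $X$ is bimeromorphic to a compact K\"ahler manifold (Theorem 2).

The condition $\delta=0$ is sharp, apart from the case $\dim M\le 1$ (Theorem 3). In particular, for a K\"ahler manifold $Y$ with semiample canonical bundle, the conclusion holds in every $X$ if and only if $Y$ has no non-zero holomorphic vector field or $b_1(Y)\le 2$. We also settle the question for all compact complex surfaces, K\"ahler or not. The exceptions are exactly the surfaces of Albanese dimension two which are not of general type (Theorem 4).

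Lastly we drop the hypotheses on $Y$ as well, and find that no theorem of this kind remains. Every affine scheme of finite type over $\C$ is an open subspace of the moduli space of Lagrangian submanifolds of some {\it compact} complex symplectic manifold (Theorem 5).

Our method is to replace the ambient K\"ahler class by the moving part of a pluricanonical system. In full generality Theorem 1 uses the invariance of plurigenera for compact K\"ahler manifolds, from the recent preprint of Hu and Liu \cite{HL1}. For manifolds of general type or with semiample canonical bundle, published results suffice, and Theorems 2, 4 and 5 are independent of \cite{HL1}. We do not obtain a classification for Kodaira dimension $-\infty$ in dimensions greater than two.

\section{Lagrangian deformations}

Throughout, $X$ is a complex manifold of dimension $2n$ with a holomorphic symplectic form $\sigma$, and compact manifolds are connected. We borrow two facts from \cite[Section 2]{H}. A closed complex 2-form $\sigma$ on a real $4n$-manifold, with $\sigma^{n+1}=0$ and $\sigma^n\wedge\bar\sigma^n$ nowhere zero, is holomorphic symplectic for a unique complex structure. Moreover, a real $2n$-dimensional submanifold on which $\sigma$ vanishes is complex Lagrangian.

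For any compact complex manifold $Y$, let $H^{1,0}(Y)$ be the space of {\it closed} holomorphic 1-forms and $q(Y)$ its dimension. It is the kernel of $H^1(Y,\C)\to H^1(Y,\cO)$. Since pluriharmonic functions on $Y$ are constant, we have a direct sum
\begin{equation}
H^{1,0}(Y)\oplus\overline{H^{1,0}(Y)}\subseteq H^1(Y,\C).
\label{sum}
\end{equation}

The compact $n$-dimensional submanifolds of $X$ form an open set in its Douady space. Let $\cM$ be the closed complex subspace of this set, possibly non-reduced, defined by the vanishing of $\sigma$ as a relative form. We write $\pi:Z\to\cM$ for the universal family, $Y_t$ for its fibres and $F:Z\to X$ for the natural map. The Zariski tangent space at $t$ is identified with $H^{1,0}(Y_t)$ by
\begin{equation}
U\mapsto \iota(\tilde U)F^*\sigma\vert_{Y_t},
\label{tangent}
\end{equation}
where $\tilde U$ is a lift of $U$.

The next statement is contained in \cite{BM} when the Fr\"olicher spectral sequence of $Y$ degenerates at $E_1$. We give a direct argument.

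\begin{prop}
If $H^1(Y,\C)\to H^1(Y,\cO)$ is surjective, then $\cM$ is smooth at $[Y]$.
\end{prop}
\begin{pf}
Take a good cover $\{U_i\}$ of $Y$ such that each $U_i$ is given by $p=0$ in Darboux coordinates $(x,p)$ on $X$. Put $\lambda_i=\sum p_k\,dx_k$ in the $i$th chart. Near $U_{ij}$ we have $\lambda_i-\lambda_j=dg_{ij}$, where $g_{ij}$ vanishes to second order along $Y$. Thus $g_{ij}+g_{jk}=g_{ik}$.

Let $(A,\fm)$ be a local Artin algebra. A Lagrangian deformation of $U_i$ over $A$ is a graph $p=df$ with $f\in\cO(U_i)\otimes\fm$, and $f$ is a primitive of $\lambda_i$ on it. Adding $g_{ij}$ turns a primitive of $\lambda_j$ into one of $\lambda_i$. This defines bijections $T_{ij}$ of $\cO(U_{ij})\otimes\fm$ with $T_{ij}T_{jk}=T_{ik}$. If $(x,p)$ and $(x',p')$ are the $j$th and $i$th charts, then
$$(T_{ij}f)(x'(x,df))=f(x)+g_{ij}(x,df).$$
Hence $T_{ij}(f+e)=T_{ij}f+e$ if $e$ is constant, or if $e\in\cO\otimes J$ for an ideal $J\subset\fm$ with $\fm J=0$.

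A global deformation over $A/J$ is given by functions with $f_i=T_{ij}f_j+c_{ij}$, where $c_{ij}$ is a constant cocycle. Lift $c_{ij}$ to a cocycle with values in $\fm$, and lift the $f_i$ arbitrarily. The errors $e_{ij}=f_i-T_{ij}f_j-c_{ij}$ form a cocycle in $\cO\otimes J$. By hypothesis $e_{ij}=e_i-e_j+c'_{ij}$ with $c'_{ij}$ constant, and then the $f_i-e_i$ define a deformation over $A$. So there are no obstructions.
\end{pf}

\section{The period map}

Let $M\subset\cM$ be a smooth connected open set. Over a ball in $M$ the form $F^*\sigma$ is exact, say equal to $d\lambda$. As in \cite{H} we obtain the {\it period map}
$$w=\mu+i\nu,\qquad w(t)=[\lambda\vert_{Y_t}]\in H^1(Y,\C).$$
By Cartan's formula its derivative is (\ref{tangent}), so $w$ is a holomorphic immersion. By (\ref{sum}), $d\mu$ identifies $T_tM$ with
$$H_t={\rm Re}\,H^{1,0}(Y_t)\subseteq H^1(Y_t,\R).$$

Suppose that the subbundle $H$ is flat for the Gauss--Manin connection, as it is when $b_1=2q$. Then $\mu$ gives affine coordinates for a flat torsion-free connection $\nabla$ on $M$. The complex structure $I$ satisfies $d\mu\circ I=-d\nu$, so $d_\nabla I=0$. Thus $M$ is a special complex manifold in the sense of \cite{ACD}. All that is missing from Freed's definition is a K\"ahler form parallel for $\nabla$.

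\begin{definition}
An open set $M\subset\cM$ is {\rm naturally special K\"ahler} if it is smooth, $H$ is flat, and $M$ has a $\nabla$-parallel K\"ahler form. A compact complex manifold $Y$ is {\rm admissible} if, for every Lagrangian embedding of $Y$ in a complex symplectic manifold, some neighbourhood of $[Y]$ in $\cM$ is naturally special K\"ahler.
\end{definition}

An $I$-invariant subspace $V\subseteq H_t$ is the real part of a subspace $V^{1,0}\subseteq H^{1,0}(Y_t)$. By a {\it polarization} of $V$ we mean a real skew form $Q$ which vanishes on $V^{1,0}$ and satisfies $iQ(\alpha,\bar\alpha)>0$ for non-zero $\alpha\in V^{1,0}$.

\begin{prop}
Suppose $H$ is flat, and let $M^\circ\subseteq M$ be the complement of a proper closed analytic subset. Let $V\subseteq H\vert_{M^\circ}$ be a flat $I$-invariant subbundle with a flat polarization $Q$. Then $V$ and $Q$ extend to $M$, and $V$ is tangent to a holomorphic foliation whose leaves are special K\"ahler for $I$ and $\nabla$.

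Conversely, a $\nabla$-parallel K\"ahler form on a ball in $M$, even an indefinite one, gives a constant nondegenerate real skew form $Q$ on $H$ with $w^*Q=0$.
\end{prop}
\begin{pf}
Since $\pi_1(M^\circ)\to\pi_1(M)$ is surjective, $V$ and $Q$ extend as flat objects, and $Q$ stays nondegenerate. The $I$-invariance of $V$ and $Q$ and the inequality $iQ(\alpha,\bar\alpha)\ge0$ pass to the limit. So $Q$ is a polarization everywhere.

The map $w$ modulo $V\otimes\C$ is holomorphic, and its derivative has kernel $V$. Its fibres are the leaves. They are affine subspaces in the coordinates $\mu$, so $\nabla$ and the equation $d_\nabla I=0$ restrict to them. On a leaf, $\omega=-Q(d\mu,d\mu)$ is parallel and of type $(1,1)$. If $dw(U)=\alpha\ne0$, then
$$\omega(U,IU)=Q({\rm Re}\,\alpha,{\rm Im}\,\alpha)=\tfrac i2\,Q(\alpha,\bar\alpha)>0.$$

For the converse, a parallel 2-form is $-Q(d\mu,d\mu)$ with $Q$ constant. It has type $(1,1)$ precisely when $Q$ vanishes on each $H^{1,0}(Y_t)$, which is the image of $dw$.
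\end{pf}

\noindent{\bf Remark:} The equation $w^*Q=0$ is the bilagrangian condition of \cite{H}. When $X$ has a K\"ahler form $h$, the choice $Q(a,b)=\int_Y a\wedge b\wedge h^{n-1}$ gives Hitchin's theorem.

\section{Pluricanonical polarizations}

We need a polarization which is visibly flat. The following one is expressed by cup products alone, with no K\"ahler class in the formula.

\begin{prop}
Let $L$ be a globally generated line bundle on a compact K\"ahler manifold $Y$, and put $\ell=c_1(L)$. Let $f:Y\to S$ be the Stein factorization of the associated map, $\Phi$ a general fibre, and suppose $k=\dim S\ge1$. Then
$$V=\{a\in H^1(Y,\R):a\,\ell^k=0\}$$
is the kernel of restriction to $\Phi$, and there is a unique polarization $Q$ of $V$ such that
\begin{equation}
a\,b\,\ell^{k-1}=Q(a,b)\,\ell^k\qquad(a,b\in V).
\label{cup}
\end{equation}
\end{prop}
\begin{pf}
Let $h$ be a K\"ahler form and $n=\dim Y$. We have $\ell^k=d[\Phi]\ne0$ with $d>0$, so $a\vert_\Phi=0$ implies $a\,\ell^k=0$. The converse is trivial if $k=n$. Otherwise write $a=\alpha+\bar\alpha$ with $\alpha$ holomorphic. Then $a\,\ell^k=0$ gives $\int_\Phi i\alpha\wedge\bar\alpha\wedge h^{n-k-1}=0$, so $\alpha\vert_\Phi=0$.

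By Bertini's theorem, $k-1$ general members of $|L|$ meet in a connected manifold $Y_C=f^{-1}(C)$, where $C\subset S$ is a smooth curve. A form $\alpha\in V^{1,0}$ is closed and vanishes on the general fibres of $Y_C\to C$, which are connected. It therefore descends to a holomorphic form $\alpha_C$ outside a finite subset of $C$. Now
$$\int_{Y_C}i\alpha\wedge\bar\alpha\wedge h^{n-k}=\int_\Phi h^{n-k}\int_C i\alpha_C\wedge\bar\alpha_C,$$
so $\alpha_C$ is square integrable and extends to $C$. The left hand side equals $\int_Y i\alpha\wedge\bar\alpha\wedge\ell^{k-1}\wedge h^{n-k}$. This is positive for $\alpha\ne0$, since $\ell$ is represented by a semipositive form of generic rank $k$.

Thus $a\mapsto a_C$ embeds $V$ in $H^1(C,\R)$, preserving types. On $Y_C$ we have $ab=(\int_C a_C\wedge b_C)[\Phi]$. Pushing forward to $Y$ gives (\ref{cup}) with $Q(a,b)=d^{-1}\int_C a_C\wedge b_C$.
\end{pf}

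Now let $Y$ be compact K\"ahler with canonical bundle $K$ and Kodaira dimension $\kappa\ge0$. Choose $m$ such that the $m$-canonical image has dimension $\kappa$. Resolving the $m$-canonical map and taking its Stein factorization gives the Iitaka fibration $f:Y'\to S$, whose very general fibre $\Phi$ has Kodaira dimension zero \cite{U}. Define
$$V(Y)=\ker\big(H^1(Y,\R)\to H^1(\Phi,\R)\big),\qquad \delta(Y)=q(Y)-\tfrac12\dim V(Y).$$
These are bimeromorphic invariants, and $\delta=0$ if $Y$ is of general type.

We can read off $V(Y)$ from twisted plurigenera, an idea which goes back to Chen and Hacon \cite{CH}. For $\chi\in H^1(Y,\Q)$, let $P_\chi$ be the flat line bundle with holonomy $\exp 2\pi i\chi$.

\begin{prop}
Fix a positive integer $j_0$. A class $\chi\in H^1(Y,\Q)$ lies in $V(Y)$ if and only if, for each $N\ge1$, there is a positive multiple $j$ of $j_0$ such that both $K^j$ and $K^j\otimes P_{\chi/N}$ have non-zero sections.
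\end{prop}
\begin{pf}
We may work on $Y'$. Put $P=P_{\chi/N}$. If $\chi\vert_\Phi=0$, then $f_*P\ne0$. There is an ample bundle $A$ on $S$ with an inclusion $f^*A\subseteq K^m$, and $A^l$ and $A^l\otimes f_*P$ have non-zero sections for all large $l$. This gives the required sections.

Conversely, restrict the two sections to a very general fibre. We obtain non-zero sections $s_0$ of $K_\Phi^j$ and $s$ of $K_\Phi^j\otimes P$. If $P^e$ is trivial, then $s^e$ and $s_0^e$ are proportional because $\kappa(\Phi)=0$. So $s/s_0$ trivializes $P\vert_\Phi$ holomorphically, and since $P$ is unitary its holonomy on $\Phi$ is trivial. This holds for all $N$, so $\chi\vert_\Phi=0$.
\end{pf}

We shall use the following theorem of Hu and Liu \cite{HL1}.
\begin{quote}
(P) {\it In a smooth proper family over a disc whose fibres are compact K\"ahler manifolds, every plurigenus is constant.}
\end{quote}
The total space is not assumed to be K\"ahler; that case is treated in \cite{LPWZ}. We need only that each sufficiently divisible plurigenus is constant near one fibre, which will be a finite \'etale cover of $Y$. This is a theorem of Koll\'ar \cite[Theorem 1]{K} when $Y$ is of general type, and hence projective. It is a theorem of Levine \cite{L} when $K$ is semiample.

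The points of $\cM$ representing K\"ahler submanifolds are smooth by Proposition 1, and form an open set by the Kodaira--Spencer stability theorem. We call it the K\"ahler locus.

\begin{theorem}
Let $X$ be any complex symplectic manifold, and $Y\subset X$ a compact complex Lagrangian submanifold which is K\"ahler and has $\kappa(Y)\ge0$. Let $M$ be the connected component of the K\"ahler locus containing $[Y]$. Then $M$ has a canonical holomorphic foliation of codimension $\delta(Y)$, whose leaves carry canonical special K\"ahler structures. If $\delta(Y)=0$, in particular if $Y$ is of general type, then $M$ is naturally special K\"ahler.
\end{theorem}
\begin{pf}
If $\kappa=0$ then $\delta=\dim M$ and the leaves are points, so assume $\kappa\ge1$.

Let $D\subset M$ be a ball about $[Y]$. Each $P_\chi$ extends over $\pi^{-1}(D)$ and defines a cyclic \'etale cover of it. The $j$th plurigenus of a fibre of this cover is $\sum_l h^0(Y_t,K^j\otimes P_\chi^l)$, where $l$ runs over the residues modulo the order of $P_\chi$. By (P) the sum is constant near $[Y]$. Each term is upper semicontinuous in the analytic Zariski topology, so each takes its generic value at $[Y]$. By Proposition 4, for $t$ outside a countable union of proper analytic subsets of $D$,
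\begin{equation}
\kappa(Y_t)=\kappa,\qquad V(Y_t)=V(Y).
\label{generic}
\end{equation}

Take $m$ with $\pi_*K_{Z/M}^m\ne0$, and resolve the base ideal of the relative $m$-canonical system by blowing up. This gives a modification $Z'\to Z$ over $M$, with $Z'$ smooth, and a line bundle $L$ on $Z'$, the moving part. Over the complement $M^\circ$ of a proper analytic subset, the direct image commutes with base change and $Z'\to M$ is smooth. Its fibres $Y'_t$ are then K\"ahler modifications of the $Y_t$, on which $L$ defines the $m$-canonical map.

The class $\ell=c_1(L\vert_{Y'_t})$ is flat over $M^\circ$. The dimension of the $m$-canonical image is the largest $k$ with $\ell^k\ne0$, so it is constant on $M^\circ$. A very general $t\in D$ lies in $M^\circ$ for every $m$ and satisfies (\ref{generic}). Hence $k=\kappa$ for some $m$, and we take the least such $m$.

Apply Proposition 3 to each $Y'_t$, noting that $H^1(Y'_t,\R)=H^1(Y_t,\R)$. The resulting $V$ and $Q$ are defined by cup products with $\ell$, so they are flat over $M^\circ$. They do not depend on the resolution. By (\ref{generic}), $V$ has real codimension $2\delta(Y)$, and Proposition 2 completes the proof.
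\end{pf}

The freedom in Proposition 2 to discard an analytic subset also lets us weaken the hypothesis on $X$ while assuming nothing about $Y$.

\begin{theorem}
If $X$ is compact and bimeromorphic to a compact K\"ahler manifold, then $\cM$ is naturally special K\"ahler.
\end{theorem}
\begin{pf}
Every irreducible subvariety of $X$ has a modification which is a K\"ahler manifold \cite{Fu,Var}. So each $Y_t$ has a Hodge decomposition, $\cM$ is smooth and $b_1=2q$.

Restrict $Z$ to a component $M$, and let $W$ be the smallest analytic subset of $X$ containing $F(Z)$. It is irreducible. Choose a modification $W'\to W$ with a K\"ahler form $h$. By minimality of $W$, the set $F(Z)$ is not contained in the centre of the modification. Hence $F$ lifts to $F':Z'\to W'$ on a smooth modification $Z'$ of $Z$.

For $t$ outside a proper analytic subset, $Z'\to M$ is smooth, $Y'_t\to Y_t$ is a modification and $F'\vert_{Y'_t}$ is generically an immersion. Then $\int_{Y'_t}a\wedge b\wedge F'^*h^{n-1}$ is a flat polarization of $H$, and Proposition 2 applies.
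\end{pf}

\section{Vector fields}

We next show that holomorphic vector fields on $Y$ can destroy the special K\"ahler structure. The construction alters the symplectic form of the cotangent bundle, in the manner of the degenerate twistor deformations of \cite{BDV}.

\begin{prop}
Let $Y_0$ be a compact K\"ahler manifold with $q\ge2$. Suppose it has a holomorphic vector field $v$ which is not annihilated by all holomorphic 1-forms. Let $Y$ be $Y_0$ or an iterated blow-up of $Y_0$ at points. Then $Y$ is not admissible.
\end{prop}
\begin{pf}
Choose independent $\beta_1,\beta_2\in H^{1,0}(Y_0)=H^{1,0}(Y)$. Represent $\bar\beta_1,\bar\beta_2$ by closed 1-forms $b_1,b_2$ which vanish near the points blown up, and pull them back to $T^*Y$. The function $u(\xi)=\xi(v)$ is holomorphic on $T^*Y$ near their supports. With $\lambda_0$ the canonical holomorphic 1-form and $\sigma_0=d\lambda_0$, put
$$\lambda=\lambda_0+u^3b_1+u^5b_2,\qquad \sigma=d\lambda=\sigma_0+du\wedge(3u^2b_1+5u^4b_2).$$
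Since $\sigma_0^n\wedge du=0$, we have $\sigma^{n+1}=0$. Along the zero section $\sigma=\sigma_0$. So a neighbourhood $X$ of the zero section is complex symplectic, and contains $Y$, with its original complex structure, as a Lagrangian submanifold.

On the graph of a small $\alpha\in H^{1,0}(Y)$, the function $u=\alpha(v)$ is constant and so $\lambda$ is closed. The graphs are therefore complex Lagrangian. By dimension they fill a neighbourhood of $[Y]$ in the manifold $\cM$, and the period map is
$$w(\alpha)=\alpha+\alpha(v)^3\bar\beta_1+\alpha(v)^5\bar\beta_2.$$

Suppose $Q$ is a real skew form with $w^*Q=0$ on some open set. Comparing powers of $\alpha(v)$, we find for all $\xi,\eta\in H^{1,0}(Y)$ and $j=1,2$ that
$$Q(\xi,\eta)=0,\qquad \xi(v)\,Q(\bar\beta_j,\eta)=\eta(v)\,Q(\bar\beta_j,\xi).$$
Thus both functionals $Q(\bar\beta_j,\cdot)$ on $H^{1,0}$ are multiples of evaluation on $v$. Some non-zero combination of $\bar\beta_1,\bar\beta_2$ is then orthogonal to $H^{1,0}$. It is also orthogonal to $\overline{H^{1,0}}$, by the conjugate of the first equation. So $Q$ is degenerate, and by Proposition 2 there is no parallel K\"ahler form, even an indefinite one.
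\end{pf}

A {\it good minimal model} of $Y$ is a normal compact K\"ahler space $Y_0$ bimeromorphic to $Y$, with terminal singularities and semiample canonical divisor. For surfaces with $\kappa\ge0$ its existence is classical. We keep it as a hypothesis, and refer to \cite{HL2} for recent work on the general case.

Let $Y_1\to Y_0$ be the functorial resolution. It is K\"ahler and is an isomorphism over the regular locus. Holomorphic vector fields on the regular part of any open subset of $Y_0$ lift to it \cite[Section 4]{GKK}. The next result is close to the structure theorems of Church \cite{Ch} and Pietig \cite{P}; we give a short proof of the form we need.

\begin{prop}
If $\delta(Y)>0$, then $Y_1$ has a holomorphic vector field $v$ and a holomorphic 1-form $\alpha$ with $\alpha(v)\ne0$.
\end{prop}
\begin{pf}
Let $Y_0\to S$ be the Iitaka fibration and $f:Y_1\to S$ the composite, with general fibres $\Phi_0$ and $\Phi$. Fix a K\"ahler form $h$ on $Y_1$. Sections $s_j$ generating the $m$-canonical bundle of $Y_0$ define a finite measure $\rho=(\sum|s_j|^2)^{1/m}$ on $Y_1$. It is a smooth positive volume form over the regular locus of $Y_0$.

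The conditional probability measure $\rho_\Phi$ on $\Phi$ is a multiple of $|s|^{2/m}$, where $s$ spans the one-dimensional space $H^0(\Phi,K_\Phi^m)$. It is therefore invariant under all automorphisms of $\Phi$. For a holomorphic vector field $v$ on $\Phi$, write $\iota(v)h=i\bar\beta+\bar\partial\varphi$ on $\Phi$, with $\beta\in H^{1,0}(\Phi)$. Contract with $\bar v$ and integrate. By invariance the term $\bar v(\varphi)$ drops out, leaving
\begin{equation}
\int_\Phi|v|^2\rho_\Phi=\overline{\beta(v)}.
\label{norm}
\end{equation}
Hence contraction with $h$ embeds $H^0(\Phi,T)$ in $H^1(\Phi,\cO)$.

The space $\Phi_0$ has terminal singularities and torsion canonical class. By the Bochner principle \cite{CGGN}, holomorphic tensors on its regular locus are parallel for a Ricci-flat K\"ahler metric. Dualizing the conjugates of holomorphic 1-forms gives at least $q(\Phi)$ independent holomorphic vector fields on $\Phi_0$. By generic base change they extend to vertical vector fields near $\Phi_0$, and these lift to $Y_1$. So contraction with $h$ is an isomorphism of holomorphic bundles
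$$f_*T_{Y_1/S}\cong R^1f_*\cO$$
over a dense Zariski open set $S^\circ\subseteq S$.

Choose $\alpha\in H^{1,0}(Y_1)$ with $\alpha\vert_\Phi\ne0$. Let $v$ be the vertical holomorphic vector field over $S^\circ$ corresponding to the section $i\bar\alpha$. Then $\alpha(v)$ is a holomorphic function on $S^\circ$. By (\ref{norm}) it is real and positive, so it is a constant $c>0$, and
$$\int|v|^2\rho=c\int\rho<\infty.$$
Square integrable holomorphic functions extend across analytic subsets. So $v$ extends to the regular locus of $Y_0$, and then lifts to $Y_1$.
\end{pf}

\begin{theorem}
Let $Y$ be a compact K\"ahler manifold with a good minimal model. Then all compact K\"ahler manifolds bimeromorphic to $Y$ are admissible if and only if $\delta(Y)=0$ or $q(Y)\le1$.

If the canonical bundle of $Y$ is semiample, then $Y$ itself is admissible if and only if $H^0(Y,T)=0$ or $q(Y)\le1$.
\end{theorem}
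\begin{pf}
If $\delta=0$, apply Theorem 1. If $q=0$, the moduli space is a point. If $q=1$, the lattice $H^1(Y_t,\Z)$ has rank two and is oriented by $I$, so its determinant form, with the appropriate sign, is a flat polarization. If $\delta>0$ and $q\ge2$, then $Y_1$ is not admissible by Propositions 5 and 6.

When $K$ is semiample we can take $Y_1=Y_0=Y$. It remains to see that a non-zero vector field $v$ forces $\delta>0$. Its complex flow preserves $\int|s|^{2/m}$ on $H^0(Y,K^m)$, so it acts trivially there by Liouville's theorem. Thus $v$ is tangent to the Iitaka fibres. Write $\iota(v)h=i\bar\beta+\bar\partial\varphi$ on $Y$. Then (\ref{norm}) gives $\beta(v)\ne0$, so $\beta\vert_\Phi\ne0$.
\end{pf}

\noindent{\bf Remarks:}

\noindent 1. The change of model in the first statement is necessary. An abelian threefold is not admissible. Its blow-up $Y$ along a smooth curve $C$ which generates it is admissible, because $-\int_Y ab\,c_1^2=\int_C ab$ is a polarization and remains one under deformation.
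\vskip .15cm
\noindent 2. In Theorem 1, $Y$ need not have a K\"ahler neighbourhood. Apply the construction of Proposition 5 to an abelian surface $A$, with $b_j=\bar\beta_j$. The result $X_1$ can be taken invariant under $-1$, and by Hitchin's theorem no neighbourhood of $A$ in it is K\"ahler. Let $C$ be a curve of genus at least three with a free involution. Then $Y=(A\times C)/\Z_2$ has $\kappa=1$ and $\delta=0$, but has no K\"ahler neighbourhood in $(X_1\times T^*C)/\Z_2$.

\section{Lagrangian surfaces}

We recall from \cite[Chapters IV and VI]{BHPV} some facts about compact complex surfaces. Holomorphic 1-forms are closed, and $b_1=q+h^1(\cO)$ is either $2q$ or $2q+1$. The surface is K\"ahler in the first case. In the second, the intersection form is negative definite on real $(1,1)$-classes, and the surface is elliptic if $q>0$.

A surface has {\it Albanese dimension two} if it has holomorphic 1-forms with $\alpha\wedge\beta\ne0$. It is then K\"ahler, since $i\alpha\wedge\bar\alpha+i\beta\wedge\bar\beta$ has positive square. The condition is equivalent to the non-vanishing of the cup product $\Lambda^4H^1\to H^4$, so it is invariant under deformation.

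\begin{theorem}
A compact complex surface $Y$ fails to be admissible if and only if it has Albanese dimension two and is not of general type. For every other surface, and every Lagrangian embedding of it, the whole connected component $M$ of $[Y]$ in $\cM$ is naturally special K\"ahler.
\end{theorem}
\begin{pf}
Since $b_1=q+h^1(\cO)$, Proposition 1 shows that $\cM$ is smooth. If $Y$ is of general type, all the $Y_t$ are K\"ahler and Theorem 1 applies.

Suppose $Y$ has Albanese dimension two and is not of general type. Then $\kappa$ is $0$ or $1$, and the minimal model $Y_0$ is smooth with semiample canonical bundle. Two forms with $\alpha\wedge\beta\ne0$ cannot both vanish on the general Iitaka fibre, so $\delta>0$. By Propositions 5 and 6, $Y$ is not admissible.

Suppose finally that $Y$ does not have Albanese dimension two. We may assume $q>0$. Each $Y_t$ then has a map $f:Y_t\to C_t$ onto a smooth curve, with connected fibres, such that $H^{1,0}(Y_t)=f^*H^{1,0}(C_t)$. In the K\"ahler case this is the Albanese map. Otherwise it is the elliptic fibration. Indeed, if $\alpha$ did not vanish on the fibres and $\tau$ were an area form on $C_t$, then $i\alpha\wedge\bar\alpha+f^*\tau$ would have positive square.

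The subspace $H_t=f^*H^1(C_t,\R)$ is rational and varies continuously, so $H$ is flat. The intersection form of $C_t$ gives a rational polarization $Q_t$ of $H_t$. To compare these, choose locally a smooth family of Hermitian forms $h_t$ on $Y_t$ with $\partial\bar\partial h_t=0$. This is possible by Gauduchon's theorem \cite{G}, in which the conformal factor spans the one-dimensional kernel of an elliptic operator. The distribution $f_*h_t$ on $C_t$ is harmonic, so it is a constant $c_t>0$. Representing $a,b\in H_t$ by real parts of holomorphic forms, we get
$$\int_{Y_t}a\wedge b\wedge h_t=c_t\,Q_t(a,b).$$
The ray spanned by $Q_t$ is thus continuous and rational, hence locally constant. Normalize $Q_t$ to have determinant one on the lattice $H_t\cap H^1(Y_t,\Z)$. It is then a flat polarization on all of $M$, and Proposition 2 applies.
\end{pf}

\noindent{\bf Remark:} For the exceptional surfaces, $M$ may have no K\"ahler metric at all, even when $X$ is compact. Let $B$ be the Kodaira surface obtained from $\C^2$ by the identifications $(x,y)\sim(x+a,y+\bar ax+b)$, with $a,b\in\Z[i]$. Put $X=T^*B/(\Z[i]dx+\Z[i]dy)$. The fibres of $X\to B$ are Lagrangian abelian surfaces, and their moduli space is $B$, which has $b_1=3$.

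\section{Singular moduli spaces}

We have seen that $\cM$ is always smooth when $\dim X=4$. This fails in the next dimension.

\begin{prop}
There is a compact Lagrangian threefold $Y$ in a complex symplectic sixfold such that $\cM$ is not smooth at $[Y]$.
\end{prop}
\begin{pf}
We use one of Nakamura's manifolds \cite{N}. Take a matrix in $SL(2,\Z)$ with eigenvalues $\epsilon>1$ and $\epsilon^{-1}$, and corresponding linear coordinates $y_1,y_2$ on $A=\C^2/\Z[i]^2$. Let $Y$ be the quotient of $\C^*\times A$ by
$$(x,y_1,y_2)\mapsto(\epsilon x,\epsilon y_1,\epsilon^{-1}y_2).$$
The group $H^1(Y,\C)$ restricts to zero on the fibre $x=1$, and $dx/x\in H^{1,0}(Y)$. On $T^*Y$ put $u(\xi)=\xi(x\,\partial/\partial x)$ and $\lambda=\lambda_0+u^2x^{-1}d\bar y_1$. As in Proposition 5, $d\lambda=\sigma_0+d(u^2/x)\wedge d\bar y_1$ is a complex symplectic form near $Y$.

If $\cM$ were smooth, there would be Lagrangian graphs of smooth $(1,0)$-forms $\alpha_s=s\,dx/x+O(s^2)$. The form $\alpha_s+u(\alpha_s)^2x^{-1}d\bar y_1$ would be closed, hence exact on the fibre $x=1$. But the average of its $d\bar y_1$ coefficient over that fibre is $s^2+O(s^3)$, a contradiction.
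\end{pf}

The mechanism is that a deformation would force a non-zero class into both summands of (\ref{sum}). We now use it to impose arbitrary equations, and obtain an instance of what Vakil \cite{Va} calls Murphy's law. No smooth factors or restrictions on the coefficients are needed. The manifolds are built from the standard model $T^*B/\Lambda$ of a Lagrangian torus fibration.

\begin{theorem}
For every affine scheme $\Sigma$ of finite type over $\C$, there is a compact complex symplectic manifold $X$ such that the complex space associated with $\Sigma$ is isomorphic to an open subspace of $\cM$. If $X$ is allowed to be non-compact, every germ of a complex space occurs as a germ of $\cM$.
\end{theorem}
\begin{pf}
Embed $\Sigma$ in $\C^m$, with $m\ge1$, so that it contains no affine line. This can be arranged by adjoining the squares of the coordinates. Put $R=\Z[i]$. The translates under $R^m$ of a finite set of equations for $\Sigma$ span an $R$-module. It is finitely generated by Taylor's formula, and hence free. Saturating the span of the equations does not change their ideal. So the module has a basis $f_1,\dots,f_N$ in which $f_1,\dots,f_r$ generate the ideal of $\Sigma$.

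The column vector $f$ satisfies $f(z+\rho)=A_\rho f(z)$ for a representation $A:R^m\to GL(N,R)$. Define
$$\Psi(z,s)=(0,f(z),2sf(z))\in\C^{3N},\qquad (z,s)\in\C^m\times\C.$$
For $\gamma(z,s)=(z+\rho,\varepsilon s+c)$, with $\rho\in R^m$, $c\in R$ and $\varepsilon=\pm1$, we have $\Psi\circ\gamma=G_\gamma\Psi$, where $G$ is the representation
$$G_\gamma=\varepsilon\begin{pmatrix}1&0&0\\ c&\varepsilon&0\\ c^2&2\varepsilon c&1\end{pmatrix}\otimes A_\rho.$$

\noindent{\it The manifold $X$.} Let $y_{lj}$, for $0\le l\le2$ and $1\le j\le N$, be coordinates on $\C^{3N}$. Let $B$ be the compact quotient of $\C^m\times\C\times\C^{3N}$ by the maps
$$(z,s,y)\mapsto(\gamma(z,s),\bar G_\gamma y+b),\qquad \varepsilon=1,\quad b\in R^{3N}.$$
The closed holomorphic 1-forms
$$d(e\cdot z+e's+k\cdot\Psi+\bar k\cdot y),\qquad(e,e',k)\in R^m\oplus R\oplus R^{3N},$$
are permuted by these maps, and form a full lattice in each cotangent space. They define $\Lambda\subset T^*B$, and $X'=T^*B/\Lambda$ is a compact complex symplectic manifold. Write a covector as $\zeta\cdot dz+\eta\,ds+\xi\cdot dy$. Translation by the lattice element $k$ is
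\begin{equation}
\zeta\mapsto\zeta+k\cdot\partial_z\Psi,\qquad \eta\mapsto\eta+2\sum_jk_{2j}f_j(z),\qquad \xi\mapsto\xi+\bar k.
\label{translate}
\end{equation}

The involution $(z,s,y_0,y_1,y_2)\mapsto(z,-s,-y_0,y_1,-y_2)$ of $B$ lifts to $X'$. Let $\tau$ be this lift followed by translation by $\frac12dz_1$. The lift preserves the three summands of $\Lambda$ and is trivial on the first. So $\tau$ is a symplectic involution without fixed points, and we put $X=X'/\tau$.

\vskip .15cm
\noindent{\it The family.} For $a\in\Sigma$ consider the Lagrangian affine subspace
\begin{equation}
z=a,\qquad \eta=0,\qquad y_{lj}=0\ \ (j\le r),\qquad \xi_{lj}=0\ \ (j>r).
\label{family}
\end{equation}
Let $\Gamma$ be the group of deck transformations generated by all $c$ and $e$, the $b$ supported on $j>r$, and the $k$ supported on $j\le r$. By (\ref{translate}), it preserves the equations (\ref{family}) modulo $f_1(a),\dots,f_r(a)$. The quotients $Y'_a$ by $\Gamma$ therefore form a smooth proper family over $\Sigma$, with its scheme structure.

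Each $Y'_a$ is embedded in $X'$. Indeed, it is the conormal bundle of a compact submanifold $B_a\subset B$, modulo its intersection with $\Lambda$. It is invariant under $\tau$, so $Y_a=Y'_a/\tau$ defines a morphism $\phi:\Sigma\to\cM$.

If $Y_a=Y_{a'}$, then $B_a=B_{a'}$. This means that $a'=a+\rho$ with $\rho\in R^m$, and that $(A_\rho)_{jj'}=0$ for $j\le r<j'$. Hence $\Sigma+\rho\subseteq\Sigma$. Since $\Sigma$ contains no line, $\rho=0$, and $\phi$ is injective.

It remains to show that $\phi$ is a local isomorphism. Fix a member $Y$, with double cover $Y'$. The coordinates $z$ are single-valued near $Y$, and so are constant on the fibres of any small deformation. They define a morphism of germs $z:(\cM,[Y])\to\C^m$, and $z\circ\phi$ is the inclusion of $\Sigma$.

\vskip .15cm
\noindent{\it The morphism $z$ factors through $\Sigma$.} Take a deformation of $Y$ over a local Artin algebra with maximal ideal $\fm$, and lift it to $X'$. Let $a$ be the value of $z$ on it, and $J\subseteq\fm$ the ideal generated by $f_1(a),\dots,f_r(a)$.

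The forms $d\xi_{2j}$, for $j\le r$, are $\Gamma$-invariant and give independent elements of $H^{1,0}(Y')$. By (\ref{translate}), $\eta$ is a multivalued holomorphic function on the deformation, whose periods define the class
\begin{equation}
2\sum_{j\le r}f_j(a)\,[\,\overline{d\xi_{2j}}\,].
\label{periods}
\end{equation}
Modulo $J$ the function $\eta$ is single-valued, hence constant. Subtract a constant and reduce modulo $\fm J$. By flatness, we obtain a multivalued holomorphic function on $Y'$ with values in $J/\fm J$. So the reduction of (\ref{periods}) lies in $H^{1,0}(Y')\otimes J/\fm J$, and by (\ref{sum}) it vanishes. Thus $J=\fm J$, and $J=0$. Since this holds over every Artin algebra, $z$ factors through $\Sigma$.

\vskip .15cm
\noindent{\it The derivative of $z$ is injective.} A tangent vector at $[Y]$ is a $\tau$-invariant form $\theta\in H^{1,0}(Y')$. It lies in the kernel of $dz$ when $\theta$ annihilates all the $\partial/\partial\zeta_j$.

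The coordinate $s$ fibres $Y'$ in complex tori over $\C/R$. On the fibres, such a $\theta$ is a combination of the $dy_{lj}$ with $j>r$ and the $d\xi_{lj}$ with $j\le r$. The coefficients are independent of $s$ because $\theta$ is closed. Invariance under $s\mapsto s+c$ leaves only the $dy_{0j}$ and the $d\xi_{2j}$. So $\theta$ is a constant combination of these and $ds$. All of them change sign under $\tau$, and hence $\theta=0$.

Thus $z$ is a closed embedding of the germ of $\cM$ in the germ of $\Sigma$. It has the section $\phi$, so it is an isomorphism. This proves the first assertion.

For the second, let $f_1,\dots,f_r$ be holomorphic functions on a ball in $\C^m$ defining the given germ. Take $N=r$, let $z$ range over the ball, and omit the translations $\rho$. The construction and the proof that $\phi$ is a local isomorphism are unchanged.
\end{pf}

\end{document}
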